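\documentclass[amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Autocatalytic growth among diffusing catalysts: the extinction time distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extinction phase of autocatalytic agents fed by diffusing catalysts is studied rigorously. Simulations have suggested that this is a Griffiths phase, with a power law distribution of extinction times. It is shown that no such phase exists on the infinite lattice. For every death rate above the critical one, the logarithm of the survival probability is asymptotically proportional to $-\sqrt t$ in one dimension, to $-t/\ln t$ in two dimensions and to $-t$ in higher dimensions. In one and two dimensions the constant is expressed exactly in terms of the transition line, and it vanishes quadratically at the transition. The results hold for all positive reaction and diffusion rates.
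\end{abstract}

\maketitle

\section{Introduction}

A population that needs a mobile resource in order to reproduce may behave very differently from what the average supply suggests. Rich regions form by chance, and they last long if the resource is conserved and spreads only by diffusion. These regions shift the boundary between growth and decay. They also determine how long a doomed population may persist.

The simplest setting for these effects is the AB model of Shnerb \emph{et al.} \cite{AB}. Catalysts A and reactants B hop to each neighboring site of $\mathbb Z^d$ at rates $D_A$ and $D_B$. The catalysts are in Poisson equilibrium at density $\rho$, and $\xi_t(x)$ denotes their number at site $x$. The reactions are
\begin{equation}
B\xrightarrow{\ \mu\ }\emptyset,\qquad A+B\xrightarrow{\ \lambda\ }A+2B .
\end{equation}
The rate equation $\partial_tb=D_B\nabla^2b-mb$, with $m=\mu-\lambda\rho$, places the transition at $m=0$ and gives exponential decay for $m>0$.

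Moalem and Shnerb \cite{MS} simulated the model on finite rings and found the transition at positive $m$. They also reported power law histograms of extinction times, with exponents from about $2$ near the transition to about $5$ far from it. They interpreted the extinction region as a Griffiths phase.

The relevant rigorous results are as follows. Kesten and Sidoravicius \cite{KS} proved local extinction for large $\mu$, although for $d\le2$ the mean population grows faster than exponentially (see also \cite{GH}). Given the catalysts, the mean number of descendants at $y$ of a reactant at $x$ is $e^{-\mu T}Z_T(x,y)$, where
\begin{equation}
Z_T(x,y)=E_x\Big[e^{\lambda\int_0^T\xi_s(X_s)ds};\,X_T=y\Big]
\end{equation}
and $X$ is the walk of a reactant. Let $\E_a$ denote the average over catalysts of density $a>0$. G\"artner, den Hollander and Maillard \cite{GHM} showed that the superadditive limit
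\begin{equation}\label{gamma}
\gamma(a)=\lim_{T\to\infty}\frac1T\E_a\ln Z_T(0,0)=\sup_{T>0}\frac1T\E_a\ln Z_T(0,0)
\end{equation}
satisfies $\lambda a<\gamma(a)<\infty$. Further properties of this quenched Lyapunov exponent appear in \cite{EHM}. These works do not determine the tail of the extinction time.

The aim here is to find that tail throughout the extinction phase. Start with one reactant at the origin. Let $Q^\xi(t)$ be the probability, given the catalysts, that the population is alive at time $t$, and put $Q(t)=\E_\rho Q^\xi(t)$. Any other finite nonempty initial population changes $Q$ by at most a constant factor.

To state the answer, call a bounded measurable function $[0,1]\to[0,\infty)$ a \emph{profile}. For a profile $\theta$ let $\Lambda(\theta)=\sum_{n\ge1}\Lambda_n(\theta)$, where
\begin{equation}\label{Lambda}
\Lambda_n(\theta)=\int\limits_{0<s_1<\dots<s_n<1}\frac{\prod_{i\le n}\theta(s_i)\,ds_i}{\prod_{i<n}2\sqrt{s_{i+1}-s_i}}\quad(d=1),\qquad
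\Lambda_n(\theta)=\int_0^1\theta^n\quad(d\ge2).
\end{equation}
The cost of a density profile $a$, and the least cost of keeping the population alive, are
\begin{equation}\label{I}
J(a)=\sup_\theta\Big[\int_0^1\theta a-\rho\Lambda(\theta)\Big],\qquad
I=\inf\Big\{J(a):\int_0^u[\gamma(a(s))-\mu]\,ds\ge0\ \text{ for all }u\le1\Big\},
\end{equation}
with $\gamma(0)=0$.

\begin{theorem}
Let $d\ge1$ and $\lambda,\rho,D_A,D_B>0$, and put $\mu_c=\gamma(\rho)$.

(a) If $\mu<\mu_c$, then $\lim_{t\to\infty}Q(t)>0$. If $\mu>\mu_c$, then $t^{-1}\ln Q^\xi(t)\to-(\mu-\mu_c)$ almost surely.

(b) For every $\mu>\mu_c$, as $t\to\infty$,
\begin{equation}\label{main}
-\ln Q(t)=(1+o(1))\times\begin{cases}
I\sqrt{\pi D_At},&d=1,\\
4\pi D_AI\,t/\ln t,&d=2,\\
c_d\,t,&d\ge3,
\end{cases}
\end{equation}
where $I$ and $c_d=c_d(\mu,\lambda,\rho,D_A,D_B)$ are positive and finite. For $d=2$, $I$ as a function of $\mu\ge\mu_c$ is the largest convex minorant of
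\begin{equation}\label{two}
\big(\sqrt{\rho_c(\mu)}-\sqrt\rho\,\big)^2,
\end{equation}
where $\rho_c=\gamma^{-1}$ is the critical catalyst density.

(c) The function $\gamma$ has a finite Lipschitz constant $L$ on $[\rho,\infty)$, and for $\mu>\mu_c$
\begin{equation}\label{quad}
\Big(\sqrt{\rho+(\mu-\mu_c)/L}-\sqrt\rho\Big)^2\le I\le\frac{(\mu-\mu_c)^2}{\lambda^2\rho}.
\end{equation}
\end{theorem}

Several ingredients come from earlier work. The three scales in (\ref{main}), and the costs $J$ in their time averaged form, go back to the occupation time large deviations of Cox and Griffeath \cite{CG}; see \cite{local} for recent treatments. The same scales govern survival among diffusing traps \cite{DGRS}. The comparison of media by soft local times is due to Popov and Teixeira \cite{PT}, and was used for independent walkers in \cite{HHSST}. Tilting a Poisson cloud up to a critical density follows Li and Sznitman \cite{LS}. A survival criterion like (a) is known for media without temporal correlations \cite{GJ}.

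The main new step is the upper bound on $Q$. The first moment gives nothing for $d\le2$, and a lineage may chase catalyst clusters of any size. One must prove that nothing it can exploit is cheaper than a slow change of the local equilibrium density.

The next section develops estimates for a single block of time and locates the transition. The third section treats the rare samples that dominate $Q$. The last section compares the results with the simulations and with static disorder.

\section{Analytic study of the extinction transition}

\subsection{Block technique}

Let $p_s(x)$ be the transition probability of a catalyst. Recall that $p_s(x)\le p_s(0)$, that $p_s(0)$ decreases, and that $p_s(0)\sim(4\pi D_As)^{-d/2}$. The norm $|\cdot|$ is the $\ell^1$ norm, and $C$ denotes constants that depend only on the model parameters. We write $\wedge$ and $\vee$ for minimum and maximum.

The block length $T$ is always large. Put
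\[
q=T^{1/40},\qquad \delta=1/q,\qquad K=T^{1/20},
\]
and call an event \emph{negligible} if its probability is at most $T^Ce^{-K}$. With $\mathcal N$ the number of jumps of $X$ in $[0,T]$, define
\begin{equation}
F=\ln\sum_yZ_T(0,y)e^{|y|/T^2}\ge0,\qquad
Z^\circ_T=E_0\Big[e^{\lambda\int_0^T(\xi_s(X_s)\wedge K)ds};\,X_T=0,\ \mathcal N\le T^2\Big].
\end{equation}
These bound the growth in a block from above and from below.

Let $\Gamma_T(a)=T^{-1}\sup_y\E_a\ln Z_T(0,y)$, which is nondecreasing in $a$. Going from $0$ to $y$ and back gives $2\E_a\ln Z_T(0,y)\le\E_a\ln Z_{2T}(0,0)$. Hence $-C\le\Gamma_T\le\gamma$ and $\Gamma_T\to\gamma$.

We shall need to condition on the past of the catalysts. An \emph{$a$-medium} is either the stationary medium of density $a$, or a system of independent catalysts started at time $-T$ from a deterministic configuration for which
\[
\E\xi_0(y)\le a+|y|/T^4\quad\text{for all }y.
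\]
In both cases $\E\xi_s(y)\le a+1+|y|/T^4$ for $0\le s\le T$.

\begin{lemma}\label{rough}
Fix $\kappa\in(0,1]$. For large $T$, every $a\ge0$, every $a$-medium and $0<z\le2q$,
\begin{equation}\label{crude}
\E e^{zF/T}\le\exp\big\{z[\lambda(1+\kappa)a+C\kappa^{-1}\ln T]\big\}.
\end{equation}
If $a\le2\ln^2T$, then outside a negligible event the paths with $\mathcal N>T^2$ contribute at most $e^{-T^2/2}$ to $e^F$.
\end{lemma}

\pf Put $R=T^{-1}\int_0^T\sup_y[\xi_s(y)-|y|/T^2]\,ds$. The weight of a path in $e^F$ is at most $e^{\lambda TR+\mathcal N}$. Thus $F\le\lambda TR+CT$, and the paths with $\mathcal N>T^2$ contribute at most $e^{\lambda TR+CT-T^2}$.

Take $n=\lfloor T^{1/4}\rfloor$ times $s_i\in[0,T]$ with spacing $T/n$, and arbitrary sites $y_i$. For one catalyst $Y$, expand the product below and fix its first selected index. With $v=e^\kappa-1$, the Markov property gives
\[
\E\prod_i\big(1+v\mathbf 1\{Y_{s_i}=y_i\}\big)-1\le v\,[1+vp_{T/n}(0)]^n\sum_i\Pp(Y_{s_i}=y_i).
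\]
Since $np_{T/n}(0)\to0$, the prefactor is at most $\kappa(1+\kappa)$ for large $T$. Independence of the catalysts, or the Poisson formula, yields
\[
\E e^{\kappa\sum_i\xi_{s_i}(y_i)}\le\exp\Big\{\kappa(1+\kappa)\sum_i(a+1+|y_i|/T^4)\Big\}.
\]
Multiply by $e^{-\kappa\sum_i|y_i|/T^2}$ and sum over the $y_i$. Then average over the offset of the times $s_i$, using Jensen's inequality. The result is
\[
\E e^{\kappa nR}\le\exp\{n[\kappa(1+\kappa)a+C\ln T]\}.
\]
As $\lambda z\le\kappa n$, Jensen's inequality gives (\ref{crude}). For $a\le2\ln^2T$ the same bound makes $\{R>\sqrt T\}$ negligible, which proves the second claim. \epf

To compare media we use the soft local time construction \cite[Sec.~4]{PT}. Let walkers at given points $x_i$ move independently for a time $u$, and let $\Pi$ be a unit Poisson process on $\mathbb Z^d\times(0,\infty)$. One can construct from $\Pi$ independent mean one exponential variables $e_i$ and the final positions of the walkers, with their correct joint law. These positions are the first coordinates of the points of $\Pi$ under the graph of
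\[
G(y)=\sum_ie_i\,p_u(y-x_i).
\]

Suppose the $x_i$ are deterministic or Poisson, and let $r=\E G(y)$. Direct computation gives $\ln\E e^{z(G(y)-r)}\le2z^2p_u(0)r$ for $|z|p_u(0)\le1/2$. Therefore
\begin{equation}\label{soft}
\Pp(|G(y)-r|\ge\delta)\le2\exp\Big\{-\frac{\delta^2}{8p_u(0)(r+1)}\Big\},
\end{equation}
which is negligible if $u\ge T^{1/4}$ and $r\le2\ln^2T$.

The points of $\Pi$ below a height $a'$ form a Poisson configuration of density $a'$. Attach an independent future trajectory to each point of $\Pi$. In all the media compared below, the event that a catalyst from $|y|>T^3$ reaches $|y|\le T^2$ within time $T$ is negligible, by the Poisson tail of its number of jumps. Outside this event, if $G<a'$ on $|y|\le T^3$, the walkers are dominated by a stationary medium of density $a'$ on $|y|\le T^2$ for the next $T$ units of time. If $G>a'$ there, the domination is reversed.

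\begin{lemma}\label{conc}
Let $a\le\ln^2T+1$. Outside negligible events,
\begin{align}
F&\le T\Gamma_T(a+2\delta)+2T^{9/10}&&\text{in the stationary medium of density }a,\label{cu}\\
\ln Z_T^\circ&\ge\E_a\ln Z_T(0,0)-2T^{9/10}&&\text{in the stationary medium of density }a+2\delta.\label{cl}
\end{align}
\end{lemma}

\pf Divide $[0,T]$ into $\lfloor\sqrt T\rfloor$ equal periods, and call the first $T^{1/4}$ time units of each period idle. Let $\zeta$ vanish at idle times. In the rest of each period let it be a stationary medium of density $a+\delta$, independent of the other periods. For $|y|\le T^2$ put
\[
\psi_y=\ln E_0\Big[e^{\lambda\int_0^T(\zeta_s(X_s)\wedge K)ds};\,X_T=y,\ \mathcal N\le T^2\Big].
\]
Changing one period changes $\psi_y$ by at most $2\lambda K\sqrt T$. The bounded differences inequality \cite{McD} gives
\begin{equation}\label{mcd}
\Pp(|\psi_y-\E\psi_y|>T^{9/10})\le2e^{-T^{1/5}/C}.
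\end{equation}

Apply the soft local time construction in each idle interval, with a fresh $\Pi$ each time, and fill in the idle motion by random walk bridges. By (\ref{soft}), this couples $\zeta$ to a stationary medium $\xi^-$ of density $a$, and also to a stationary medium $\xi^+$ of density $a+2\delta$. Outside a negligible event, $\xi^-\le\zeta\le\xi^+$ on $|y|\le T^2$ at all non-idle times. We may also assume $\xi^-\le K$ on this region at all times, since the number of visitors to a site in unit time is Poisson with mean at most $C\ln^2T$.

Off these events $\psi_y\le\ln Z_T(0,y)[\xi^+]$. The same inequality holds always if $\lambda KT$ is added on the right. Hence
\[
\E\psi_y\le T\Gamma_T(a+2\delta)+1 .
\]
The total idle time is at most $T^{3/4}$. So, off the same events, the paths with $\mathcal N\le T^2$ contribute at most $\exp(\psi_y+\lambda T^{4/5})$ to $Z_T(0,y)[\xi^-]$. Summing over $y$ and using (\ref{mcd}) and Lemma \ref{rough} proves (\ref{cu}).

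Since $\psi_0\ge-CT$, we also have $\ln Z_T(0,0)[\xi^-]\le\psi_0+\lambda T^{4/5}+1$ outside a negligible event. On that event the excess is at most $F+CT$, whose second moment is polynomial in $T$ by (\ref{crude}). Thus $\E\psi_0\ge\E_a\ln Z_T(0,0)-\lambda T^{4/5}-2$. Now (\ref{cl}) follows from (\ref{mcd}), because $\ln Z^\circ_T[\xi^+]\ge\psi_0$ outside a negligible event. \epf

\begin{lemma}\label{mom}
For every $a$-medium with $a\le\ln^2T$,
\begin{equation}\label{fine}
\E e^{qF/T}\le\exp\{q[\Gamma_T(a+4\delta)+\delta]\}.
\end{equation}
\end{lemma}

\pf If the medium is not stationary, apply the soft local time construction on $[-T,0]$. Here $\E G(y)\le a+1/T$ for $|y|\le T^3$. Outside a negligible event the medium is therefore dominated on $[0,T]\times\{|y|\le T^2\}$ by a stationary one of density $a+2\delta$.

In either case, Lemmas \ref{rough} and \ref{conc} give $F\le T\Gamma_T(a+4\delta)+3T^{9/10}$ outside a negligible event. By the Cauchy--Schwarz inequality and (\ref{crude}), that event contributes at most $T^C\exp(-K/2+Cq\ln^2T)$ to the expectation. Since $K=q^2$ and $\Gamma_T\ge-C$, the total is at most $2\exp\{q[\Gamma_T(a+4\delta)+3T^{-1/10}]\}$. This implies (\ref{fine}). \epf

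\subsection{The transition: growth rate vs. survival}

We first need the dependence of the growth rate on the density.

\begin{lemma}\label{gam}
For $a'>a>0$ one has $\gamma(a')-\gamma(a)\ge\lambda(a'-a)$. Moreover, $\gamma(a)/a\to\lambda$ as $a\to\infty$, and $\gamma$ is Lipschitz on $[a_0,\infty)$ for every $a_0>0$.
\end{lemma}

\pf The quantity $\ln Z_T(0,0)$ is convex in the field $\xi$. Adding an independent medium of density $a'-a$ and applying Jensen's inequality gives the first claim.

Let $F'(x)$ be the translate of $F$ to the block $[T,2T]$ and the starting point $x$. Then
\[
\ln Z_{2T}(0,y)\le F+\frac Tq\ln\sum_xe^{qF'(x)/T-q|x|/T^3}.
\]
By Jensen's inequality and (\ref{fine}),
\[
\Gamma_{2T}(a)\le\Gamma_T(a+4\delta)+C\delta\ln T\qquad(a\le\ln^2T).
\]
For large $a$, iterate this along $T=2^jT_0$ with $T_0=e^{\sqrt{a+1}}$. The density increments sum to less than one, and so do the errors. With (\ref{crude}) we obtain
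\[
\gamma(a)\le\Gamma_{T_0}(a+1)+1\le\lambda(1+\kappa)(a+1)+C\kappa^{-1}\sqrt{a+1}+1.
\]
Since $\kappa$ is arbitrary and $\gamma(a)\ge\lambda a$, the second claim follows.

Finally, thin a medium of density $a'$ down to density $a$. Jensen's inequality gives $\gamma(a';\lambda)\le\gamma(a;\lambda a'/a)$. By convexity in $\lambda$, for $a<a'\le2a$,
\[
\gamma(a';\lambda)-\gamma(a;\lambda)\le(a'-a)\,\gamma(a;2\lambda)/a .
\]
The last ratio is bounded on $[a_0,\infty)$. \epf

Two block estimates now follow. Fix $\eps>0$. For large $T$, uniformly over all $a\ge\rho$ and all $a$-media,
\begin{equation}\label{up}
\E e^{qF/T}\le e^{q[\gamma(a)+\eps a]}.
\end{equation}
For $a\le\ln^2T$ this comes from (\ref{fine}), $\Gamma_T\le\gamma$ and Lemma \ref{gam}. For $a>\ln^2T$ it comes from (\ref{crude}) with small $\kappa$.

Next, for large $T$ and uniformly over stationary media with density $a$ in a fixed interval $[\rho,a_1]$,
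\begin{equation}\label{low}
\Pp_a\big(\ln Z_T^\circ<T[\gamma(a)-\eps]\big)\le T^Ce^{-T^{1/20}}.
\end{equation}
This follows from (\ref{cl}). Indeed, the convergence in (\ref{gamma}) is locally uniform in $a$, because the functions are monotone and the limit is continuous.

To pass from growth to survival, take consecutive blocks of large lengths $\tau_0,\tau_1,\dots$. In block $j$, cap the birth rate at $\lambda\tau_j^{1/20}$, and keep only the lineages that end at the origin after at most $\tau_j^2$ jumps. Given $\xi$, the retained reactants form a Galton--Watson process $S_j$ with varying offspring laws. The offspring means are $M_j=e^{-\mu\tau_j}Z_j^\circ\ge e^{-C\tau_j}$, where $Z_j^\circ$ is the translate of $Z^\circ_{\tau_j}$ to block $j$.

Comparison with a pure birth process bounds the offspring variance $v_j$ by $2\exp(2\lambda\tau_j^{21/20})$. At step $j$ the ratio $ES_j^2/(ES_j)^2$ increases by $v_j/(M_j^2\,ES_j)$. The second moment inequality therefore gives the standard bound (cf.\ \cite{Ag})
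\begin{equation}\label{gw}
\frac1{Q^\xi(\tau_0+\dots+\tau_{n-1})}\le1+\sum_{j<n}\frac{\exp(\tau_j^{3/2})}{M_0\cdots M_{j-1}} .
\end{equation}

\emph{Proof of Theorem 1(a).} Take $\tau_j=\tau_0+j$, so that $n$ blocks last a time $t_n\sim n^2/2$. By (\ref{low}), the inequality $M_j\ge e^{(\mu_c-\mu-\eps)\tau_j}$ holds almost surely for all large $j$. If $\tau_0$ is large, it holds for all $j$ with positive probability.

For $\mu<\mu_c-\eps$ the series in (\ref{gw}) then converges, so survival has positive probability. For $\mu>\mu_c$, (\ref{gw}) gives $\liminf t^{-1}\ln Q^\xi(t)\ge\mu_c-\mu-\eps$, since $\tau_n^{3/2}=o(t_n)$ and $Q^\xi$ is monotone. The matching upper bound follows from $Q^\xi(T)\le e^{F-\mu T}$, (\ref{up}) and the Borel--Cantelli lemma along integer $T$. \epf

\section{Rare samples and the extinction times}

From now on $\mu>\mu_c$. Put $g=g(t)=\int_0^tp_s(0)\,ds$. Then $t/g\sim\sqrt{\pi D_At}$ for $d=1$ and $t/g\sim4\pi D_At/\ln t$ for $d=2$. In these dimensions the claim is that $-\ln Q(t)\sim I\,t/g$. For $d\ge3$, $g$ is bounded and $I$ serves only as an auxiliary constant.

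\subsection{The cost of a density history}

Three properties of $\Lambda$ are used. First, its terms are positive, so
\[
\Lambda(\theta+\theta')\ge\Lambda(\theta)+\Lambda(\theta')\ge\Lambda(\theta)+\int\theta'.
\]
Splitting $\theta$ according to whether $a>\rho$ shows that $J(a\vee\rho)=J(a)$.

Second, $\Lambda_n(\theta)\le\int\theta^n$. For $d=1$ this follows from $\prod_i\theta(s_i)\le n^{-1}\sum_i\theta(s_i)^n$ and $\int_0^1ds/(2\sqrt s)=1$. Maximizing $\theta a-\rho\theta/(1-\theta)$ pointwise gives
\begin{equation}\label{Jlow}
J(a)\ge\int_0^1\big(\sqrt{a\vee\rho}-\sqrt\rho\big)^2,\qquad\text{with equality for }d\ge2 .
\end{equation}

Third, if $\theta$ is supported in an interval of length $u\le1$ and $\int\theta=w$, the first two terms give
\begin{equation}\label{second}
\Lambda(\theta)\ge w+\frac{w^2}{4\sqrt u}.
\end{equation}

Call $a$ \emph{$\eps$-admissible} if $\int_0^u[\gamma(a)-\mu]\ge-\eps$ for all $u\le1$, and \emph{admissible} if this holds with $\eps=0$. An admissible profile has $\int(a\vee\rho)\ge\rho+(\mu-\mu_c)/L$. By Jensen's inequality, (\ref{Jlow}) gives the lower bound in (\ref{quad}). The constant profile $\rho+(\mu-\mu_c)/\lambda$ is admissible by Lemma \ref{gam}, and (\ref{second}) with $u=1$ gives the upper bound. This proves Theorem 1(c), and in particular $0<I<\infty$.

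For $d=2$ the cost is unchanged by rearranging $a$ in decreasing order. A decreasing profile is admissible as soon as $\int_0^1\gamma(a)\ge\mu$. Taking $\gamma(a)$ as the variable in (\ref{I}) then shows that $I$ is the convex minorant of (\ref{two}).

We also need stability of the constraint:
\begin{equation}\label{stab}
J(a)\ge I-C\sqrt\eps\qquad\text{if $a$ is $\eps$-admissible and }\eps<1.
\end{equation}
Put $a_*=(\mu+2)/\lambda$, so that $\gamma(a_*)\ge\mu+2$. The profile equal to $a_*$ on $[0,\eps)$ and to $a(s-\eps)$ on $[\eps,1]$ is admissible. Split a test function $\theta$ at $\eps$. By superadditivity, translation invariance and (\ref{second}), the new profile costs at most $J(a)+a_*^2\sqrt\eps/\rho$. This proves (\ref{stab}).

\subsection{Upper bound on the survival probability}

Fix a small $\eps>0$ and divide $[0,t]$ into $N$ blocks of length $T$. For $d\le2$ choose $T\sim g\ln^2g$ and put $\sigma=T/g$, so that $N\sigma=t/g$. For $d\ge3$ let $T$ be a large constant, take $t=NT$, and put $\sigma=\ln^2T\le T/g(\infty)$. In all cases, as $T\to\infty$,
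\begin{equation}\label{scales}
\ln T\ll\sigma\ll q.
\end{equation}
Per block, these will be the entropy of a lineage, the cost of changing the local density, and the cost of exceeding the equilibrium growth rate at that density.

\emph{Local densities.} The mean number of catalysts at $(nT,y)$, given their history up to time $(n-1)T$, is
\[
r_n(y)=\sum_x\xi_{(n-1)T}(x)\,p_T(y-x),\qquad0\le n<N.
\]
Here the stationary catalysts are extended to negative times. Their trajectories form a Poisson process of intensity $\rho\nu$, where $\nu$ is the stationary path measure of one walk, with counting measure as its one-time marginal.

\begin{lemma}\label{lin}
There is $\beta\le1$, tending to $1$ as $t\to\infty$, with the following property. For all sites $y_0,\dots,y_{N-1}$ and every profile $\theta$, with $\theta_n=N\int_{n/N}^{(n+1)/N}\theta$,
\begin{equation}
\E\exp\Big\{\beta\sigma\sum_n\theta_nr_n(y_n)\Big\}\le e^{\beta N\sigma\rho\Lambda(\theta)}.
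\end{equation}
\end{lemma}

\pf The left side is $\exp\{\rho\int(e^V-1)d\nu\}$, where, with $n(s)=\lfloor s/T\rfloor$,
\[
V(Y)=\frac{\beta\sigma}T\int_0^t\theta(s/t)\,p_T\big(y_{n(s)}-Y_{(n(s)-1)T}\big)\,ds .
\]
Write $V^k/k!$ as an integral over $s_1<\dots<s_k$, and sum over the positions of $Y$ from the last to the first. Each step but the final one gives at most $p_{(n(s_{i+1})-n(s_i)+1)T}(0)$, and the final sum equals one. Hence
\[
\int\frac{V^k}{k!}d\nu\le\Big(\frac{\beta\sigma}T\Big)^k\int\limits_{0<s_1<\dots<s_k<t}\prod_{i<k}p_{T\vee(s_{i+1}-s_i)}(0)\prod_{i\le k}\theta(s_i/t)\,ds_i .
\]
For $d=1$, choose $\beta\to1$ so that $\beta\,t\,p_{T\vee tu}(0)/g\le1/(2\sqrt u)$ for all $u\in(0,1]$. This is possible because $T\to\infty$. Rescaling time bounds the expression by $\beta N\sigma\Lambda_k(\theta)$.

For $d\ge2$, take $\beta=1$ and use $\prod_i\theta(s_i/t)\le k^{-1}\sum_i\theta(s_i/t)^k$. Each of the $k-1$ gaps integrates to at most $g\le T/\sigma$, and the same bound results. \epf

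A \emph{skeleton} is a sequence of sites $\mathbf x=(x_0=0,x_1,\dots,x_N)$. For a fixed skeleton put
\[
a_n=\sup_y\big[r_n(y)-|y-x_n|/T^4\big]\ge0 .
\]
Apply Lemma \ref{lin} with $\theta\equiv1/2$, for which $\Lambda\le1$. Bounding the supremum of the exponential by its sum over the $y_n$ gives
\begin{equation}\label{total}
\E e^{(\sigma/3)\sum_na_n}\le T^{CN}e^{N\sigma\rho}.
\end{equation}
For a general profile $\theta$, use the coefficients $(1-\eps)\theta_n+\eps/2$ and H\"older's inequality. The term $\eps/2$ bounds the sums over the $y_n$ uniformly in $\theta$, and for large $T$
\[
\E e^{\beta\sigma(1-\eps)\sum_n\theta_na_n}\le T^{CN}e^{\beta N\sigma\rho[(1-\eps)\Lambda(\theta)+\eps]}.
\]
Let $b$ be a step profile with value $b_n$ on $[n/N,(n+1)/N)$. Markov's inequality, optimized over $\theta$, yields
\begin{equation}\label{prof}
\Pp(a_n\ge b_n\text{ for all }n)\le T^{CN}e^{-N\sigma[\beta(1-\eps)J(b)-\eps\rho]}.
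\end{equation}

\emph{Excess growth.} Let $F_n$ be the translate of $F$ to block $n$ and the starting point $x_n$. Given the catalysts up to time $(n-1)T$, the medium seen from $(nT,x_n)$ is an $(a_n\vee\rho)$-medium. Put
\[
W_n=\big[F_n/T-\gamma(a_n\vee\rho)-\eps(a_n\vee\rho)\big]_+,\qquad U=\sum_nW_n .
\]
By (\ref{up}), the conditional mean of $e^{qW_n}$ is at most $2$. The variable $W_n$ is determined by time $(n+1)T$, so this bound can be iterated over even $n$ and over odd $n$ separately. The Cauchy--Schwarz inequality gives
\begin{equation}\label{U}
\E e^{qU/2}\le2^N .
\end{equation}

\emph{Summation over lineages.} A lineage alive at time $t$ defines a skeleton through its positions at the times $nT$. Given $\xi$, the probability that some lineage follows $\mathbf x$ is at most the mean number that follow its first $k$ steps, for each $k$. Thus
\begin{equation}
Q(t)\le\sum_{\mathbf x}\E\,\pi(\mathbf x),\qquad
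\pi(\mathbf x)=\min_{0\le k\le N}\exp\sum_{n<k}\Big(F_n-\mu T-\frac{|x_{n+1}-x_n|}{T^2}\Big).
\end{equation}

Let $\ell=\sum_n|x_{n+1}-x_n|$. We have $\pi\le\pi^{1/T}$ and $F_n/T\le C(1+a_n)+W_n$. Equations (\ref{total}) and (\ref{U}), with the Cauchy--Schwarz inequality, give
\[
\E\,\pi(\mathbf x)\le T^{CN}e^{N\sigma\rho-\ell/T^3}.
\]
So the skeletons with $\ell>NT^5$ contribute at most $e^{-NT}$ in total. There are at most $T^{CN}$ other skeletons. Fix one of them.

Put $a_2=3(\rho+I)$. By (\ref{total}) and (\ref{U}),
\[
\Pp\Big(\sum_na_n>a_2N\Big)\le T^{CN}e^{-N\sigma I},\qquad\Pp(U>\eps N)\le2^Ne^{-\eps qN/2}.
\]
Outside these two events let $b_n=\eps\lfloor a_n/\eps\rfloor$. The profile $b$ has at most $2^{N+a_2N/\eps}\le T^N$ possible values, and for all $k\le N$
\[
\sum_{n<k}(F_n-\mu T)\le t\Big\{\int_0^{k/N}[\gamma(b\vee\rho)-\mu]+C_1\eps\Big\},\qquad C_1=L+a_2+\rho+1 .
\]
If $b\vee\rho$ is not $(C_1+1)\eps$-admissible, the violation occurs at some point $k/N$, and then $\pi(\mathbf x)\le e^{-\eps t}$. Otherwise $J(b)\ge I-C\sqrt\eps$ by (\ref{stab}), and (\ref{prof}) bounds the probability of $b$.

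Collect these terms and use (\ref{scales}) to absorb the factors $T^{CN}$. For $T$ large, depending on $\eps$,
\begin{equation}\label{upper}
Q(t)\le\exp\{-N\sigma(I-C\sqrt\eps)\}.
\end{equation}
For $d\le2$ this is the required upper bound. For $d\ge3$, with $\eps$ small and $T$ fixed, it proves exponential decay.

\subsection{Lower bound in one and two dimensions}

We now construct samples that attain the cost $I$. Call a profile $\theta$ \emph{regular} if $d=1$, or if $d=2$ and $\theta$ is a step function with values in $[0,1)$. For such $\theta$ define
\begin{equation}
a_\theta(u)=\rho\frac{\delta\Lambda}{\delta\theta(u)}=\rho f(u)h(u),\qquad
H(\theta)=\rho\sum_n(n-1)\Lambda_n(\theta)=\int\theta a_\theta-\rho\Lambda(\theta).
\end{equation}
For $d=2$, $f=h=1/(1-\theta)$. For $d=1$, $f$ and $h$ are the series solutions of
\[
f(u)=1+\int_0^u\frac{\theta(v)f(v)}{2\sqrt{u-v}}\,dv,\qquad
h(u)=1+\int_u^1\frac{\theta(v)h(v)}{2\sqrt{v-u}}\,dv .
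\]
For $d=1$ the $n$th terms of these series and of $\Lambda$ are at most $(C\sup\theta)^n/\sqrt{n!}$.

\begin{lemma}\label{dual}
For every admissible $a$ and $\eps>0$ there is a regular $\theta$ such that $a_\theta$ is $\eps$-admissible and $H(\theta)\le J(a)+\eps$.
\end{lemma}

\pf We may assume $a\ge\rho$. For $d=2$, approximate $a$ in $L^1$ by a step function $\tilde a\ge\rho$ and put $\theta=1-\sqrt{\rho/\tilde a}$. Then $a_\theta=\tilde a$ and $H(\theta)=J(\tilde a)$. Both $\gamma$ and the integrand in (\ref{Jlow}) are Lipschitz, so the claim follows.

For $d=1$, maximize $\Psi(\theta)=\int\theta a-\rho\Lambda(\theta)$ over $0\le\theta\le\Theta$. This set is weak-$*$ compact. Each $\Lambda_n$ is weak-$*$ continuous on it, because its kernel can be approximated in $L^1$ by sums of product functions. The series converges uniformly, so a maximizer $\theta$ exists.

The first order conditions say that $a_\theta\le a$ almost everywhere on $\{\theta>0\}$, and $a_\theta\ge a$ almost everywhere on $\{\theta<\Theta\}$. The first gives $H(\theta)\le\Psi(\theta)\le J(a)$. Also $\Psi(\theta)\ge0$, so (\ref{second}) gives $\int\theta\le4\sup a/\rho$. Hence $a_\theta\ge a$ outside a set of measure at most $4\sup a/(\rho\Theta)$. For large $\Theta$, $a_\theta$ is $\eps$-admissible. \epf

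Fix a regular $\theta$. Let $\tilde\Pp$ be the Poisson law of trajectories with intensity $\rho e^V\nu$, where now
\[
V(Y)=\frac1g\int_0^t\theta(s/t)\,\mathbf 1\{Y_s=0\}\,ds .
\]
Use blocks of length $\tau=(\ln t)^{40}$. Let $V_{[s,s']}$ be the part of $V$ accumulated in $[s,s']$. For each block $[j\tau,(j+1)\tau]\subset[0,t]$ put
\[
f_j=\min_{|x|\le\tau^3}E\big[e^{V_{[0,j\tau]}}\,\big|\,Y_{j\tau}=x\big],\qquad
h_j=\min_{|x|\le\tau^3}E\big[e^{V_{[(j+1)\tau,t]}}\,\big|\,Y_{(j+1)\tau}=x\big],\qquad\alpha_j=\rho f_jh_j .
\]

Expand the exponentials in time ordered integrals. After rescaling time, the kernels are $t\,p_{tu}(x)/g$ with $0<u<1$ and $|x|\le\tau^3$. The local limit theorem gives their behavior uniformly in these $x$. For $d=1$ they are at most $C/\sqrt u$ and converge to $1/(2\sqrt u)$. For $d=2$ they have mass at most one and converge to a unit mass at $u=0$, because $\ln\tau=o(\ln t)$.

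The $n$th terms are dominated by $(C\sup\theta)^n/\sqrt{n!}$ for $d=1$ and by $(\sup\theta)^n$ for $d=2$, so we may pass to the limit term by term. The $\alpha_j$ lie in a fixed interval $[\rho,a_1]$, and $\alpha_{\lfloor ut/\tau\rfloor}\to a_\theta(u)$ for almost every $u$. Consequently, uniformly in $k\le t/\tau$,
\begin{equation}\label{riem}
\tau\sum_{j<k}\gamma(\alpha_j)=t\int_0^{k\tau/t}\gamma(a_\theta)+o(t).
\end{equation}
The same expansion gives the relative entropy of $\tilde\Pp$ with respect to $\Pp$:
\begin{equation}\label{ent}
\mathcal H=\rho\int(Ve^V-e^V+1)\,d\nu=\rho\sum_{n\ge1}(n-1)\int\frac{V^n}{n!}\,d\nu=[H(\theta)+o(1)]\,\frac tg .
\end{equation}

Let $\mathcal E(\theta)$ be the event that $\ln Z_j^\circ\ge\tau[\gamma(\alpha_j)-\eps]$ in every block. Under $\tilde\Pp$, the path segments in block $j$ form a Poisson process. On segments with both ends in $|x|\le\tau^3$, its intensity is at least that of a stationary medium of density $\alpha_j$, by the Markov property and $V\ge0$. The other segments of that stationary medium do not affect $Z_j^\circ$, outside a negligible event.

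By (\ref{low}), therefore, $\tilde\Pp(\mathcal E(\theta))\ge1-t\tau^Ce^{-\ln^2t}\to1$. The entropy inequality $\ln[\Pp(\mathcal E)/\tilde\Pp(\mathcal E)]\ge-(\mathcal H+1)/\tilde\Pp(\mathcal E)$ and (\ref{ent}) give
\begin{equation}\label{tilt}
\Pp(\mathcal E(\theta))\ge e^{-[H(\theta)+o(1)]t/g}.
\end{equation}

The errors of order $\eps t$ must be paid for by an initial period of growth. Put $\eta=3\eps$, and let $\theta'$ be constant on $[0,2\eta]$ and zero elsewhere. Its value is $a_*/(\rho\sqrt\eta)$ for $d=1$ and $a_*/(a_*+\rho)$ for $d=2$. By scaling, $H(\theta')\le C\sqrt\eta$. For this tilt, $\rho h_j\ge\rho+a_*-o(1)$ uniformly over the first $j_0=\lceil\eta t/\tau\rceil$ blocks; for $d=1$ the first order term of the expansion suffices. On $\mathcal E(\theta')$ each of these blocks thus has $M_j\ge e^\tau$.

Take an admissible $a$ with $J(a)\le I+\eps$, and take $\theta$ from Lemma \ref{dual}. Intersect $\mathcal E(\theta')$ with the translate of $\mathcal E(\theta)$ by $j_0$ blocks. Both events are increasing in the set of catalyst trajectories. By the Harris--FKG inequality for Poisson processes \cite{LP}, the intersection has probability at least $\Pp(\mathcal E(\theta'))\,\Pp(\mathcal E(\theta))$.

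On the intersection, the first $j_0$ blocks give a factor of at least $e^{3\eps t}$. By (\ref{riem}), any initial run of the following blocks gives a factor of at least $e^{-2\eps t-o(t)}$. So $M_0\cdots M_{j-1}\ge1$ until after time $t$, and (\ref{gw}) gives
\[
Q^\xi(t)\ge\big(1+te^{\tau^{3/2}}\big)^{-1}=e^{-o(t/g)}.
\]
With (\ref{tilt}), we conclude that
\[
\liminf_{t\to\infty}\frac gt\ln Q(t)\ge-I-C\sqrt\eps .
\]
Together with (\ref{upper}), this proves (\ref{main}) for $d=1,2$.

\subsection{Three or more dimensions}

It remains to show that the exponential rate exists. Let $Q_x(t)$ be the probability that site $x$ carries a reactant at time $t$. Given the catalysts, such probabilities are increasing functions of the set of trajectories. The branching property, the Harris--FKG inequality and symmetry give
\[
Q_0(t+s)\ge Q_0(t)Q_0(s),\qquad Q_0(2t)\ge Q_x(t)^2 .
\]
Since $Q_0(t)\ge e^{-Ct}$, the limit $c_d=-\lim t^{-1}\ln Q_0(t)$ exists and is finite, and $Q_x(t)\le e^{-c_dt}$ for all $x$.

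Use (\ref{crude}) with $T=t$ and $z=1$. The probability of a reactant in $|x|>t^5$ at time $t$ is at most $\E[1\wedge e^{F-t^3}]\le\E e^{F/t-t^2}\le t^Ce^{-t^2}$. Hence
\[
Q_0(t)\le Q(t)\le Ct^{5d}e^{-c_dt}+t^Ce^{-t^2}.
\]
Finally, $c_d>0$ by (\ref{upper}). This completes the proof of Theorem 1. \epf

\section{Conclusions and discussion}

The extinction transition of the AB model is located at $m_c=\gamma(\rho)-\lambda\rho$. Above it a typical sample dies exponentially fast. In one and two dimensions the averaged survival probability decays more slowly, because of samples in which the catalyst density near the colony is raised for a finite fraction of the time. The decay is nevertheless faster than any power. All moments of the extinction time are finite for every $\mu>\mu_c$, so the Griffiths phase proposed in \cite{MS} does not exist on the infinite lattice.

The simulations of \cite{MS} used finite rings, and there too the power law cannot be asymptotic above the growth rate of the ring. For a fixed number of catalysts, define that rate as the subadditive limit of $T^{-1}\E\Phi_T$, where $\Phi_T=\max_x\ln\sum_yZ_T(x,y)$. The catalysts form a finite irreducible Markov chain, so their initial state affects $\E\Phi_T$ by a bounded amount. If $\mu$ exceeds the rate and $T$ is large, the successive values of $\Phi_T-\mu T$ are bounded and have uniformly negative conditional means. Azuma's inequality then gives exponential decay of $Q$.

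It is natural to read the measured exponents as effective slopes over a limited range of times. By (\ref{quad}), the exponent in (\ref{main}) for $d=1$ becomes of order one only at times of order $(\mu-\mu_c)^{-4}$. This reading is an interpretation, since the theorem takes $t\to\infty$ at fixed $\mu$.

One may compare this with the contact process in static disorder \cite{static}. There a favorable region of volume $\ln t$ supports activity up to time $t$, and its probability is a power of $t$. A region made of diffusing catalysts disperses, and $J$ measures the much higher price of maintaining it. Bounded growth in mobile disorder has been simulated in \cite{EKS,Dick}, and the fate of Griffiths singularities under diffusive disorder was discussed heuristically by Vojta and Dickman \cite{VD}. The proof given here uses the independence of the reactants and does not cover models with saturation.

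Two questions remain open. The theorem does not decide whether the population dies out at $\mu=\mu_c$. Also, if $\gamma$ is concave in the density, then (\ref{two}) is already convex, and the two dimensional law becomes $-\ln Q\sim4\pi D_A(\sqrt{\rho_c}-\sqrt\rho)^2\,t/\ln t$. This concavity has not been proved here.

\end{document}
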